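\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\tw}{\operatorname{tw}}
\newcommand{\MSO}{\mathrm{MSO}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\LinH}{\mathrm{LinH}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\link}{\mathit{link}}

\title{A Tight Tree-Width Threshold for the Intractability of\\ Monadic Second-Order Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent By Courcelle's theorem, model-checking for monadic second-order logic ($\MSO_2$) is fixed-parameter tractable on classes of bounded tree-width. Kreutzer proved a conditional converse for classes closed under colourings whose tree-width exceeds $\log^{84} n$, provided that graphs witnessing this occur without large gaps and can be constructed efficiently.

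We replace $84$ by any exponent greater than $1$, and we determine exactly which complexity assumption is needed to remove the side conditions. For every rational $c\geq 1$, model-checking is outside XP on \emph{every} class closed under colourings whose tree-width is not $O(\log^c n)$ if, and only if, some language in the linear-time hierarchy requires circuits of size $2^{\Omega(n^{1/c})}$. For $c<1$ the statement is false. The same lower bound holds for uncoloured classes closed under subgraphs, and Grohe's conjecture on such classes follows from any $2^{n^{\Omega(1)}}$ circuit lower bound for the polynomial-time hierarchy. The lower bounds come from one reduction, which uses an arbitrary graph of tree-width $k$ to decide instances of length $k/13$.
\end{abstract}

\section{Introduction}

Monadic second-order logic with quantification over sets of vertices and of edges ($\MSO_2$) is a convenient language for specifying graph problems and queries. Its model-checking problem $\MC(\MSO_2,\CCC)$ on a class $\CCC$ asks whether a given sentence $\varphi$ holds in a given $G\in\CCC$. The problem is \emph{fixed-parameter tractable} (fpt) if it can be solved in time $f(|\varphi|)\cdot|G|^{O(1)}$ for a computable $f$. It is in XP if it can be solved in time $|G|^{f(|\varphi|)}$.

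Courcelle \cite{Cou90} proved that the problem is fpt whenever $\CCC$ has bounded tree-width. This raises the question of how fast the tree-width of a class may grow before intractability becomes unavoidable. Kreutzer \cite{Kre12} studied the question in the following setting.

\begin{defi}
Fix a finite signature $\sigma$ of arity at most two, with at least one binary relation symbol. The \emph{Gaifman graph} of a $\sigma$-structure joins two distinct elements if some relation holds between them. The tree-width and the order $|\cdot|$ of a structure are those of its Gaifman graph. A class of $\sigma$-structures is \emph{closed under colourings} if membership depends only on the isomorphism type of the Gaifman graph.
\end{defi}

Let $\CCC$ be closed under colourings, and let $p$ be a polynomial of degree $d$. Suppose that for every $k$ one can construct in time $2^{k^\varepsilon}$, where $\varepsilon<1$, some $G\in\CCC$ whose tree-width lies between $k$ and $p(k)$ and exceeds $\log^c|G|$. The main theorem of \cite{Kre12} states that if $c>84d$, then $\MC(\MSO_2,\CCC)$ is not in XP unless \textsc{Sat} has a sub-exponential algorithm.

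We prove a tight form of this theorem. It has no gap condition and no constructibility condition, and its complexity assumption is necessary as well as sufficient.

\begin{defi}
A \emph{rate} is a computable non-decreasing function $g\colon\N\to\N$ with $g(2n)=O(g(n))$ and $g(n)/\log n\to\infty$. The tree-width of $\CCC$ is \emph{$g$-unbounded} if $g(\tw(G))/\log|G|$ is unbounded over the $G\in\CCC$ with $|G|\geq2$.
\end{defi}

For $g(n)=\lceil n^{1/c}\rceil$ this just says that the tree-width of $\CCC$ is not $O(\log^c|G|)$. We write $\LinH$ for the linear-time hierarchy, which contains \textsc{Sat}. All circuit lower bounds below are meant to hold for all sufficiently large input lengths $n$.

\begin{thm}\label{thm:main}
For every rate $g$ the following are equivalent.
\begin{enumerate}[\rm(1)]
\item Some language in $\LinH$ requires circuits of size $2^{\Omega(g(n))}$.
\item $\MC(\MSO_2,\CCC)$ is not in XP for any class $\CCC$ of $\sigma$-structures that is closed under colourings and has $g$-unbounded tree-width.
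\item $\MC(\MSO_2,\CCC)$ is not fpt for any such class.
\item On every class of uncoloured graphs that is closed under subgraphs and has $g$-unbounded tree-width, some $\MSO_2$-sentence has no polynomial-size circuits.
\end{enumerate}
\end{thm}

Every Boolean function has circuits of size $O(2^n)$, so (1) fails whenever $g(n)/n$ is unbounded. Hence no exponent $c<1$ can replace $84$. The exponent $c=1$ works precisely if $\LinH$ requires circuits of size $2^{\Omega(n)}$.

If witnesses of large tree-width can be constructed, a uniform assumption suffices.

\begin{thm}\label{thm:uniform}
Let $\CCC$ be closed under colourings or under subgraphs. Suppose that, given $k$, a member of $\CCC$ of tree-width at least $k$ can be constructed in time $2^{t(k)}$. If $\MC(\MSO_2,\CCC)$ is in XP, then every language in $\LinH$ can be decided in time $2^{O(t(13n))}$.
\end{thm}

In Kreutzer's setting we may take $t(k)=k^\varepsilon$. We then obtain a $2^{O(n^\varepsilon)}$ algorithm for \textsc{Sat}, whatever $c$ and $p$ are. This contradicts the \emph{Satisfiability Hypothesis} of Stearns and Hunt \cite{SH90}, which excludes time $2^{n^{1-\delta}}$ for every $\delta>0$. The quantitative form matters, because refutations of the Exponential Time Hypothesis were announced by OpenAI and Anthropic in October 2026; see \cite{MIT26}. We use neither that hypothesis nor its refutation.

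For arbitrary classes we obtain the following. Here $\MSO_1$ is the logic without quantification over edges and edge sets.

\begin{cor}\label{cor:main}
Let $\CCC$ be closed under colourings or under subgraphs. Then $\MC(\MSO_2,\CCC)$ is not in XP in each of the following cases.
\begin{enumerate}[\rm(i)]
\item The tree-width of $\CCC$ is not $O(\log^c|G|)$ for some $c>1$, and \textsc{Sat} requires circuits of size $2^{n^{1-\delta}}$ for every $\delta>0$.
\item The tree-width of $\CCC$ is not poly-logarithmically bounded, and some language in the polynomial-time hierarchy requires circuits of size $2^{n^\delta}$ for some $\delta>0$.
\end{enumerate}
If $\CCC$ is closed under subgraphs, the same holds for $\MSO_1$.
\end{cor}

For classes closed under subgraphs, the conclusion of (ii) contains Grohe's conjecture \cite[Conjecture 8.3]{Gro07}, with no further condition on the class. We also show that the assumption in (ii) is necessary for classes closed under colourings, and for the circuit version of the conjecture.

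\medskip\noindent\textbf{Related work.}
Makowsky and Mari\~no \cite{MM03} proved intractability for classes of unbounded tree-width closed under topological minors, and gave tractable classes of almost logarithmic tree-width. The conference version \cite{Kre09} of Kreutzer's theorem has exponent $16$ under an additional constructibility assumption.

Closest to our results is the work of Kreutzer and Tazari \cite{KT10a,KT10b}. They obtain the exponent $28\gamma$, where $\gamma$ exceeds the degree of the gap polynomial, for constructible classes closed under colourings or subgraphs. Ganian et al.\ \cite{GHL14} treat $\MSO_1$ with vertex labels on subgraph-closed classes of poly-logarithmically unbounded tree-width. They introduced the use of advice in place of constructibility, and they also consider classes with gaps. Amarilli, Bourhis and Senellart \cite{ABS16} prove related lower bounds from the polynomial excluded grid theorem.

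Up to logarithmic factors, the exponent in the excluded grid theorem has since been lowered to $9$ \cite{CT21} and recently to $6$ \cite{Haj26}. Such results improve the exponents above, but grid minors cannot provide room for inputs of linear length: there are graphs of tree-width $k$ whose square grid minors have only $O(k/\log k)$ vertices \cite{RST94}.

Several of our ingredients are borrowed. The construction in Section~\ref{sec:combs} adapts the meshes of Diestel, Jensen, Gorbunov and Thomassen \cite{DJGT99}; Leaf and Seymour \cite{LS15} prove a closely related existence theorem. Writing a word into pendant marks on a tree attached to a highly connected subgraph is an idea of \cite{KT10b}. Comparing sets by disjoint paths generalises the familiar comparison by a matching in a clique (see e.g.\ \cite{Lam14}).

\medskip\noindent\textbf{Organisation.}
Sections~\ref{sec:prelims} and~\ref{sec:mso} collect the results we use, and Section~\ref{sec:overview} outlines the proof. The reduction occupies Sections~\ref{sec:combs} and~\ref{sec:def}. Section~\ref{sec:tractable} constructs the tractable classes needed for the converse. We derive the stated results in Section~\ref{sec:together} and conclude in Section~\ref{sec:conclusion}.

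\section{Preliminaries}\label{sec:prelims}

Graphs are finite and simple, classes are closed under isomorphism, and logarithms are binary. For $C\subseteq V(G)$, the set $N(C)$ consists of the vertices outside $C$ that have a neighbour in $C$. Disjoint paths are vertex-disjoint. An \emph{$X$--$Y$ path} meets $X$ exactly in its first vertex and $Y$ exactly in its last.

\begin{thm}[Menger]\label{thm:menger}
Given $G$ and $X,Y\subseteq V(G)$, one can compute in polynomial time a family of disjoint $X$--$Y$ paths and a set $S$, consisting of exactly one vertex from each of them, such that $S$ meets every $X$--$Y$ path.
\end{thm}

A \emph{tree-decomposition} of $G$ assigns sets of vertices, called bags, to the nodes of a tree. Every edge must lie in a bag, and the bags containing any one vertex must form a non-empty subtree. The \emph{tree-width} $\tw(G)$ is the least $k$ for which there is a tree-decomposition with bags of size at most $k+1$. Subdividing edges does not decrease it.

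The Margulis--Gabber--Galil graphs on $\mathbb Z_p\times\mathbb Z_p$ are expanders of degree at most $8$ \cite[Section 8]{HLW06}, and bounded-degree expanders have linear tree-width \cite{GM09}. Taking $p=\Theta(\sqrt k)$ gives the following.

\begin{thm}\label{thm:expander}
There are connected graphs $X_k$, $k\geq2$, with $O(k)$ vertices, maximum degree at most $8$ and $\tw(X_k)\geq k$. Their vertices are numbered consecutively, and the neighbours of a vertex can be computed from $k$ and its number in time polynomial in $\log k$.
\end{thm}

The next result is needed only for $\MSO_1$.

\begin{thm}[Chekuri and Chuzhoy \cite{CC15}]\label{thm:sparsifier}
Every graph of tree-width $k\geq 2$ has a subgraph of maximum degree at most $3$ and tree-width $\Omega(k/\log^{O(1)}k)$.
\end{thm}

\section{Monadic Second-Order Logic and Its Complexity}\label{sec:mso}

\subsection{The Logic}

$\MSO$ extends first-order logic by quantification over sets of elements. To evaluate an $\MSO_2$-formula in a graph or $\sigma$-structure, we add the edges of the Gaifman graph as further elements, together with the incidence relation. Constants are treated as unary relations with one element. It is routine to express in $\MSO_2$ that a set of edges forms a path or a union of disjoint paths, and to define the order of the vertices on a path from a given end; see \cite[Section 3]{Kre12}.

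We use three standard facts.
\begin{enumerate}[(F1)]
\item Whether $G\models\varphi$ can be decided in time $f(|\varphi|+\tw(G))\cdot|G|$, for a computable $f$ \cite{Cou90}.
\item The \emph{$q$-type} of a structure with a fixed number of distinguished vertices is the set of $\MSO_2$-formulas of quantifier rank at most $q$ that it satisfies. There are finitely many $q$-types. If two graphs are glued along their distinguished vertices, the $q$-type of the result is determined by those of the parts. For disjoint unions of structures this is effective: from $\varphi$ one can compute a Boolean combination of sentences about the two parts that is equivalent to $\varphi$. See \cite{Mak04}.
\item On graphs of maximum degree at most $3$, every $\MSO_2$-sentence is equivalent to an $\MSO_1$-sentence \cite{Cou94}.
\end{enumerate}

An algorithm for $\MC(\MSO_2,\CCC)$ need only be correct on members of $\CCC$. Likewise, a sentence has \emph{polynomial-size circuits on $\CCC$} if it is decided on the members of $\CCC$ in polynomial time, with polynomial advice depending only on the order of the input.

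\subsection{The Linear-Time Hierarchy}

$\LinH$ consists of the binary languages accepted by alternating multi-tape Turing machines in linear time with a bounded number of alternations.

The satisfiability problem \textsc{Sat} for CNF formulas belongs to $\LinH$. A machine guesses a truth value for each \emph{occurrence} of a variable and checks the clauses. It then chooses two occurrences universally, and checks that their values agree if their names do.

The following is a consequence of Lynch's theorem \cite{Lyn82}. It is one direction of the characterisation of $\LinH$ by Wrathall \cite{Wra78} and More and Olive \cite{MO97}.

\begin{thm}\label{thm:linh}
For every $L\in\LinH$ there is an $\MSO$-sentence $\psi_L$ such that a non-empty word $w=w_1\dots w_m$ is in $L$ if, and only if,
\[
(\{0,\dots,m-1\},<,+,\{i-1:w_i=1\})\models\psi_L ,
\]
where $+$ is the ternary relation $x+y=z$.
\end{thm}

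In the other direction we need a simple observation.

\begin{lem}\label{lem:codes}
Suppose that certain words $x$, called \emph{codes}, describe structures over a fixed signature whose elements are numbers of value $O(|x|)$. Suppose that, given $x$ and a tuple of numbers, one can decide in time $O(|x|)$ whether they are elements and which relations they satisfy. Then for every $\MSO$-sentence $\varphi$, some language in $\LinH$ contains a code if, and only if, the structure it describes satisfies $\varphi$.
\end{lem}
\begin{proof}
Put $\varphi$ in prenex form. Each quantifier becomes an existential or universal guess of $O(|x|)$ bits, and guesses for first-order variables are tested for being elements. Each atomic formula is then evaluated in linear time. A clock bounds the running time on words that are not codes.
\end{proof}

\section{A High Level Description of the Main Proof}\label{sec:overview}

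The reduction of \cite{Kre12} draws the time-space diagram of a Turing machine into the graph. This needs a two-dimensional structure, and finding one causes a polynomial loss. By Theorem~\ref{thm:linh} it is enough to define \emph{addition} on the positions of the input word. On a linear order, addition can be defined from the statement that two sets have equal size. In a sufficiently well-connected set of vertices, two disjoint subsets have equal size exactly if they can be paired off by disjoint paths. We do not need to know which vertices the paths pair up, and so we lose only a constant factor.

We therefore look for a \emph{comb}, that is, a path with many pendant paths, whose tips are well connected through the rest of the graph. A quarter of its teeth serve for comparing sets. The others are cut down to single edges or removed, so as to spell the input word. No colours are needed for this.

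One difficulty remains. Testing whether the tips are well connected by exhaustive search takes exponential time, which we cannot afford. However, the test is itself expressible in $\MSO_2$, so the assumed model-checking algorithm can perform it for us.

For the converse, we observe that an explicit expander of tree-width $k$ carries only $O(k)$ bits of colouring. Model-checking on it is therefore a problem in $\LinH$ on inputs of length $O(k)$. If such problems have small circuits, padding the expander gives a tractable class.

\section{Linked Combs in Graphs}\label{sec:combs}

\begin{defi}[Comb]
A \emph{comb} in $G$ consists of a path $P$ with a fixed direction, the \emph{spine}, and zero or more disjoint paths $Q_1,Q_2,\dots$, the \emph{teeth}. Each tooth has at least one edge and meets $P$ exactly in its first vertex, its \emph{base}. Its last vertex is its \emph{tip}. The teeth are numbered in the order of their bases on $P$.

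The comb is \emph{attached} to a non-empty set $C\subseteq V(G)$ if $G[C]$ is connected, $C$ is disjoint from the comb, and every tip lies in $N(C)$.
\end{defi}

\begin{defi}[Linked comb]\label{def:linked}
Let $m\geq2$. An \emph{$m$-comb} is a comb with exactly $4m+4$ teeth, together with a set $C$ to which it is attached. For $1\leq i\leq m$ we call the tooth $Q_{4i+1}$ \emph{active}, and we write $a_i$ for its base and $t_i$ for its tip.

Let $T:=\{t_1,\dots,t_m\}$, and let $D$ be $G[C\cup T]$ without the edges inside $T$. A pair $(X,Y)$ of disjoint subsets of $T$ is \emph{deficient} if $D$ does not contain $\min(|X|,|Y|)$ disjoint $X$--$Y$ paths. The $m$-comb is \emph{linked} if it has no deficient pair.
\end{defi}

A \emph{test} is a procedure that, given an $m$-comb, returns a deficient pair or reports that the comb is linked. The main result of this section is the following.

\begin{thm}\label{thm:comb}
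Let $m\geq2$. Every graph $G$ with $\tw(G)\geq13m$ contains a linked $m$-comb. Such a comb can be found in polynomial time with fewer than $|G|$ calls to a test.
\end{thm}

Put $\ell:=4m+4$. A \emph{state} is a pair $(K,C)$, where $K$ is a comb attached to $C$, such that
\begin{enumerate}[(S1)]
\item every vertex of $N(C)$ lies on the spine of $K$ or is a tip, and
\item $K$ has at most $\ell$ teeth, and at most $\ell$ vertices of $N(C)$ lie on its spine.
\end{enumerate}
In particular, $|N(C)|\leq2\ell$.

\begin{lem}\label{lem:step}
Let $(K,C)$ be a state in a connected graph $G$. In polynomial time, and with at most one call to a test, we can either confirm that it is a linked $m$-comb, or compute
\begin{itemize}
\item a non-empty set $Z\subseteq C$ with $|Z|\leq m$, and
\item a state $(K',C')$ for the vertex set $C'$ of each component of $G[C\setminus Z]$.
\end{itemize}
\end{lem}

\begin{proof}
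To \emph{prune} a comb for $C'$ means to remove all teeth whose tips are not in $N(C')$, leaving the spine as it is.

\smallskip\noindent\emph{Case 1: $K$ has fewer than $\ell$ teeth.}
We first arrange that some spine vertex in $N(C)$ is not a base. Suppose that all of them are bases, so that there are at most $\ell-1$ of them. As $G$ is connected, $N(C)\neq\varnothing$, and hence $K$ has a tooth. Discard the part of the spine after the last base, and continue the spine along the last tooth instead. This path no longer counts as a tooth. No vertex of $N(C)$ has been discarded, and exactly one, the former tip, has been added to the spine. So we still have a state, and the former tip is as required.

Now let $s\in N(C)$ be a spine vertex that is not a base, and let $v\in C$ be a neighbour of $s$. Add the edge $sv$ as a new tooth and put $Z:=\{v\}$. Every component $C'$ satisfies $N(C')\subseteq N(C)\cup\{v\}$. Hence pruning for $C'$ gives a state.

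\smallskip\noindent\emph{Case 2: $K$ has $\ell$ teeth.}
Then $(K,C)$ is an $m$-comb, and we call the test. Suppose it returns a deficient pair $(X,Y)$. Apply Theorem~\ref{thm:menger} in $D[C\cup X\cup Y]$. We obtain a family $\mathcal W$ of disjoint $X$--$Y$ paths and a set $S$ with
\[
|S|=|\mathcal W|<\min(|X|,|Y|).
\]
Put $Z:=S\cap C$, so that $|Z|\leq m$.

No connected subset of $C\setminus Z$ has neighbours in both $X\setminus S$ and $Y\setminus S$, since otherwise some $X$--$Y$ path would avoid $S$. Both $X\setminus S$ and $Y\setminus S$ are non-empty subsets of $N(C)$, and $C$ is connected. It follows that $Z\neq\varnothing$.

Let $C'$ be a component of $G[C\setminus Z]$. By symmetry we may assume that it has no neighbour in $Y\setminus S$. For $z\in Z$, consider the path in $\mathcal W$ through $z$. Let $y_z\in Y$ be its end, and let $W_z$ be its subpath from $y_z$ to $z$. As $z$ is the only vertex of $S$ on this path, $y_z\notin S$. The inner vertices of $W_z$, if there are any, lie in one component of $G[C\setminus Z]$. This component is adjacent to $y_z$, so it is not $C'$.

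For every $z\in Z$, extend the tooth with tip $y_z$ along $W_z$. The paths $W_z$ are disjoint and lie in $C$ except for their first vertices. So the result is a comb with the same spine, and it is disjoint from $C'$. Moreover,
\[
N(C')\subseteq\bigl(N(C)\setminus(Y\setminus S)\bigr)\cup Z,
\]
and every vertex on the right is on the spine or is a tip of the new comb. The spine vertices among them belong to $N(C)$. Hence pruning for $C'$ gives a state.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comb}]
We treat each component of $G$ separately, so assume that $G$ is connected. Fix a vertex $r$. The comb consisting of $r$ alone forms a state with each component of $G-r$. Apply Lemma~\ref{lem:step} recursively to these states, and stop if a linked $m$-comb is found. The sets $Z$ that occur are non-empty, pairwise disjoint and avoid $r$, so fewer than $|G|$ states are processed.

Suppose that no linked $m$-comb is found. Arrange the states in their recursion tree, below an additional root. Give the root the bag $\{r\}$, and give each state $(K,C)$ the bag $N(C)\cup Z$. We claim that this is a tree-decomposition.

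Every vertex $v\neq r$ belongs to $Z$ for exactly one state, which we call the \emph{home} of $v$. The home of $r$ is the root. If $v$ is in the bag of any other node $(K,C)$, then $v\in N(C)$, and so $v$ is also in the bag of the parent. Hence the bags containing $v$ form a subtree.

If $uv$ is an edge, then $u$ and $v$ are never put into different components. So we may assume that the home of $v$ is the home $(K,C)$ of $u$ or one of its ancestors. In the first case $v\in Z$, and in the second $v\in N(C)$. Either way the bag of $(K,C)$ contains both vertices.

All bags have size at most $2\ell+m=9m+8\leq13m$. Hence $\tw(G)<13m$, a contradiction.
\end{proof}

\section{Intractability of $\MSO$ on Linked Combs}\label{sec:def}

\subsection{Encoding Words in Subgraphs}

Fix an $m$-comb in $G$, not necessarily linked, with the notation of Definition~\ref{def:linked}. Obtain $D'$ from $D$ by repeatedly deleting vertices of $C$ that have degree at most $1$. No vertex on a path between two distinct vertices of $T$ is ever deleted. As $m\geq2$ and $C$ is connected, every $t_i$ is an end of such a path, and hence has a neighbour in $D'$.

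For $u\in\{1,2,3\}^m$, let $H_u\subseteq G$ be the union of the following graphs:
\begin{itemize}
\item the first edge of each of the teeth $Q_1,\dots,Q_4$, and of each tooth $Q_{4i+1+j}$ with $1\leq i\leq m$ and $1\leq j\leq u_i$; we call these edges \emph{stubs} and their bases \emph{marked};
\item the subpath $P'$ of the spine from the first marked vertex to the last;
\item the active teeth and $D'$.
\end{itemize}
Along $P'$ we thus see four marked vertices, then $a_1$, then $u_1$ marked vertices, then $a_2$, and so on. The graph $H_u$ can be computed in polynomial time and has no isolated vertices. For $U\subseteq A:=\{a_1,\dots,a_m\}$ we write $t(U):=\{t_i:a_i\in U\}$.

\begin{lem}\label{lem:define}
There are fixed $\MSO_2$-formulas that define in every $H_u$
\begin{enumerate}[\rm(a)]
\item the set $A$, its order $a_1<\dots<a_m$, and the sets $\{a_i:u_i=j\}$ for $j=1,2,3$;
\item a relation $\link(U,U')$ that holds for disjoint $U,U'\subseteq A$ if, and only if, $D$ contains $|U|$ disjoint $t(U)$--$t(U')$ paths.
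\end{enumerate}
\end{lem}

\begin{proof}
All vertices of $P'$, of the active teeth and of $D'$ have degree at least $2$ in $H_u$. So the vertices of degree $1$ are exactly the free ends of the stubs, and the marked vertices are exactly their neighbours. Let $H'$ be $H_u$ without its vertices of degree $1$. In $H'$ the vertices of $A$ have degree $3$, while the other vertices of $P'$ are incident only with edges of $P'$.

An edge belongs to $P'$ if, and only if, it lies on a path in $H'$ that starts at a marked vertex and whose inner vertices all have degree $2$ in $H'$. Indeed, such a path has no inner vertex in $A$, so it cannot leave $P'$. Conversely, each of the segments into which $A$ divides $P'$ contains a marked vertex, from which we can walk to any edge of that segment.

Thus $P'$ is definable, and so is $A$, as the set of vertices of $P'$ of degree $3$ in $H'$. The first end of $P'$ is the one from which we meet four marked vertices before meeting $A$; from the other end we meet at most three. This defines the order. The letter $u_i$ is the number of marked vertices in the segment after $a_i$. This proves (a).

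Let $F$ be $H'$ without the edges of $P'$. Apart from isolated vertices, $F$ consists of $D'$ with the active teeth as pendant paths. Let $\link(U,U')$ say that some set of edges of $F$ forms disjoint paths, each with one end in $U$ and the other in $U'$, such that every vertex of $U$ is an end of one of them. Removing the teeth from such paths leaves disjoint paths in $D'$, each containing a $t(U)$--$t(U')$ path. Conversely, disjoint $t(U)$--$t(U')$ paths in $D$ lie in $D'$ and can be extended along the teeth. This proves (b).
\end{proof}

\subsection{Testing a Comb}

\begin{lem}\label{lem:test}
There is an $\MSO_2$-sentence $\vartheta$ such that a test can be carried out in polynomial time by evaluating $\vartheta$ in at most $2m+1$ of the graphs $H_u$.
\end{lem}

\begin{proof}
Put $X_u:=\{t_i:u_i=2\}$ and $Y_u:=\{t_i:u_i=3\}$. For disjoint $U,U'\subseteq A$, the pair $(t(U),t(U'))$ is deficient if, and only if, $\neg\link(U,U')\wedge\neg\link(U',U)$. By Lemma~\ref{lem:define} there is therefore a sentence $\vartheta$ that holds in $H_u$ if, and only if, some deficient pair $(X,Y)$ has $X\supseteq X_u$ and $Y\supseteq Y_u$.

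Start with $u=1\dots1$. If $\vartheta$ fails, the comb is linked. Otherwise consider $i=1,\dots,m$ in turn. Change $u_i$ to $2$ if this keeps $\vartheta$ true. If it does not, change $u_i$ to $3$ if this keeps $\vartheta$ true. If neither does, leave $u_i=1$.

For the final word $u$ there is a deficient pair $(X,Y)$ with $X\supseteq X_u$ and $Y\supseteq Y_u$. If some $t_i\in X\cup Y$ had $u_i=1$, this pair would have allowed one of the two changes in step $i$. Hence $(X_u,Y_u)=(X,Y)$, and we return this pair.
\end{proof}

\subsection{Defining Addition}

\begin{lem}\label{lem:simulate}
For every $L\in\LinH$ there is an $\MSO_2$-sentence $\varphi_L$ with the following property. If the $m$-comb is linked, $w\in\{0,1\}^m$ and $u_i=w_i+1$ for all $i$, then $H_u\models\varphi_L$ if, and only if, $w\in L$.
\end{lem}

\begin{proof}
As the comb is linked, $\link(U,U')$ holds for disjoint $U,U'\subseteq A$ exactly if $|U|\leq|U'|$. So for arbitrary $U,U'\subseteq A$ the formula
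\[
\mathit{eq}(U,U'):=\link(U\setminus U',\,U'\setminus U)\wedge\link(U'\setminus U,\,U\setminus U')
\]
says that $|U|=|U'|$. Identify $a_i$ with the number $i-1$. Then $x+y=z$ is defined by
\[
y\leq z\ \wedge\ \mathit{eq}\bigl(\{p\in A:p<x\},\ \{p\in A:y\leq p<z\}\bigr).
\]
Take the sentence $\psi_L$ of Theorem~\ref{thm:linh} and restrict its quantifiers to $A$. Substitute this formula for addition, and the formulas of Lemma~\ref{lem:define}(a) for the order and the letters. The result is $\varphi_L$.
\end{proof}

Theorem~\ref{thm:comb} and Lemmas~\ref{lem:test} and~\ref{lem:simulate} together give the reduction.

\begin{thm}\label{thm:reduction}
For every $L\in\LinH$ there is a polynomial-time oracle algorithm that, given a word $w$ with $|w|\geq2$ and a graph $G$ with $\tw(G)\geq13|w|$, decides whether $w\in L$. Each query asks whether $\vartheta$ or $\varphi_L$ holds in a subgraph of $G$ without isolated vertices.\qed
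\end{thm}

\section{Tractable Classes of Large Tree-Width}\label{sec:tractable}

We now prove the converse. We allow the rate to vary, so that the poly-logarithmic case is covered as well.

\begin{thm}\label{thm:converse}
Let $g_1,g_2,\dots$ be rates such that $g_j(n)$ is computable from $j$ and $n$. Suppose that Statement~{\rm(1)} of Theorem~\ref{thm:main} fails for every $g_j$. For each of the following properties there are graphs $G_1,G_2,\dots$ that have the property and satisfy $g_j(\tw(G_j))\geq j\log|G_j|$.
\begin{enumerate}[\rm(a)]
\item Model-checking for $\MSO_2$ is fpt on the class of all $\sigma$-structures whose Gaifman graph is isomorphic to some $G_j$.
\item Every $\MSO_2$-sentence has polynomial-size circuits on the class of all graphs isomorphic to a subgraph of some $G_j$.
\end{enumerate}
\end{thm}

Fix a computable enumeration $\varphi_1,\varphi_2,\dots$ of the $\MSO_2$-sentences. In each part we shall define \emph{$(i,k)$-codes}. These are words that start with $1^k0$ and have length $O(k)$, with a constant that may depend on $i$. For each $i$ they describe incidence structures in the sense of Lemma~\ref{lem:codes}.

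\begin{lem}\label{lem:circuits}
For any such codes and any $j$, there are arbitrarily large $k$ for which there exist an integer $s$ and a circuit $B$ with the following properties. We have $k\leq s\leq2^{g_j(k)/(12j)}$, the size of $B$ is at most $s$, and $B$ decides for all $i\leq j$ and all $(i,k)$-codes whether the described structure satisfies $\varphi_i$.
\end{lem}

\begin{proof}
Let $L_j$ consist of the words $1^i0\,x\,10\dots0$ such that $i\leq j$ and $x$ is in the language given by Lemma~\ref{lem:codes} for $\varphi_i$. Then $L_j\in\LinH$. There is a constant $b$, depending on $j$, such that every $(i,k)$-code with $i\leq j$ can be padded in this way to any length $n\geq bk$.

As (1) fails for $g_j$, for every $\varepsilon>0$ there are arbitrarily large $n$ at which $L_j$ has a circuit $B$ of size at most $2^{\varepsilon g_j(n)}$. Put $k:=\lfloor n/b\rfloor$. Then $g_j(n)=O(g_j(k))$, with a constant independent of $\varepsilon$. For small $\varepsilon$, the size of $B$ is therefore at most $2^{g_j(k)/(12j)}$. For large $k$ the number $k$ obeys the same bound, because $g_j(k)/\log k\to\infty$. Let $s$ be the larger of the two.
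\end{proof}

In both parts we choose such $k_j,s_j,B_j$ and construct $G_j$ with $\tw(G_j)\geq k_j$ and $|G_j|\leq s_j^{12}$. This gives $g_j(\tw(G_j))\geq j\log|G_j|$, as required.

\subsection{Classes Closed under Colourings}

\begin{proof}[Proof of Theorem~\ref{thm:converse}(a)]
Here a code describes a $\sigma$-structure whose Gaifman graph is $X_k$. After the prefix $1^k0$, it lists for each vertex the relations that hold at this vertex and between it and each of its at most eight neighbours. An edge is numbered by its smaller end and the index of the other end among the neighbours. By Theorem~\ref{thm:expander} the requirements of Lemma~\ref{lem:codes} are met.

Choose $k_j\geq j$, $s_j$ and $B_j$ by Lemma~\ref{lem:circuits}. They can be found by exhaustive search, so $j\mapsto k_j$ is computable. Write $(j,k_j,B_j)$ as a bit string $\beta_1\dots\beta_r$ with $r=O(s_j\log s_j)$. Let $G_j$ be the disjoint union of $X_{k_j}$ and $r$ paths, the $h$-th of which has $2h+\beta_h$ vertices. If $k_j$ is chosen large enough, then $|G_j|\leq s_j^{12}$.

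Suppose we are given a sentence $\varphi$ and a structure $\fA$ whose Gaifman graph is isomorphic to some $G_j$. Split $\fA$ into the union $\fA_1$ of its path components and the remaining component $\fA_0$. Read off $j$, $k_j$ and $B_j$ from the lengths of the paths. Since the degree is bounded, an isomorphism from the Gaifman graph of $\fA_0$ to $X_{k_j}$ can be found in polynomial time \cite{Luk82}. This yields a code for $\fA_0$.

By (F2) it suffices to evaluate finitely many sentences, computable from $\varphi$, in $\fA_0$ and $\fA_1$. In $\fA_1$ we use (F1). To evaluate $\varphi_i$ in $\fA_0$ we use $B_j$ if $i\leq j$. If $i>j$, the size of $\fA_0$ is bounded by a computable function of $i$, and we use brute force. This is an fpt algorithm.
\end{proof}

\subsection{Classes Closed under Subgraphs}

Padding by extra components is useless here, as a subgraph can omit them. We subdivide the edges of $X_k$ instead. A subgraph does not come with an embedding into $X_k$, and listing its adjacencies would take $\Theta(k\log k)$ bits. To save the logarithm, we choose the lengths of the subdivisions so that they reveal enough of the embedding.

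Call a vertex of a graph $H$ a \emph{branch vertex} if it has degree at least $3$. A \emph{thread} is a path or cycle that starts at a branch vertex, ends at a branch vertex or at a vertex of degree $1$, and has only vertices of degree $2$ in between. It is \emph{full} if it ends at a branch vertex. The threads partition the edges of those components that contain a branch vertex. We write $H_0$ for the union of the other components, so that $\tw(H_0)\leq2$.

Let $q$ be the quantifier rank of $\varphi_i$. By (F2), the $q$-type of a path with distinguished ends is an eventually periodic function of its length. So there is $d\geq3$ such that thread lengths of at least $d$ matter for $\varphi_i$ only modulo $d$. Let $H^*$ be obtained from $H$ by reducing all thread lengths below $2d$ in this way, and replacing $H_0$ by a graph of the same $q$-type from a fixed finite list. Then $H^*\models\varphi_i$ if, and only if, $H\models\varphi_i$. For fixed $i$, the graph $H^*$ can be computed in polynomial time by (F1).

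\begin{proof}[Proof of Theorem~\ref{thm:converse}(b)]
\emph{The codes.} Put $\rho:=\lceil\log k\rceil$. A \emph{name} is a pair in $V(X_k)\times\{1,\dots,16\}$. Suppose that the branch vertices of $H^*$ have been given distinct names.

After the prefix $1^k0$, a code for $H^*$ specifies the replacement for $H_0$. It then contains one block for each name, in order. The block says whether the name is used, and contains a record for each thread starting at the vertex with this name. Each thread is listed only once. Its record gives its length and its other end, in one of three ways:
\begin{itemize}
\item as a vertex of degree $1$;
\item as a name written in binary;
\item as a walk of at most $3\rho$ steps in $X_k$, with $O(1)$ bits per step, followed by a number at most $16$. The walk starts at the first entry of the name of the block, and ends at the first entry of the name of the other end.
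\end{itemize}
The $(i,k)$-codes are the words of this form that have length $O(k)$, with the constant obtained below.

We number branch vertices by their names, and the other vertices and the edges by a position in the code and a bounded offset. Incidence can then be decided in time $O(k)$, by counting blocks and following at most one walk. So Lemmas~\ref{lem:codes} and~\ref{lem:circuits} apply.

\smallskip\noindent\emph{The graphs.}
Choose $k=k_j$, $s_j$ and $B_j$ by Lemma~\ref{lem:circuits}, and put $N_j:=s_j^{10}$. We take $k$ large, and in particular so large that $N_j>|G_{j-1}|$ if $j>1$. Obtain $G_j$ from $X_k$ by replacing each edge $e$ by a path of length $N_j+\mu(e)$, where
\[
0\leq\mu(e)<\lfloor N_j/|E(X_k)|\rfloor .
\]
Then $|G_j|=O(kN_j)$, which is at most $s_j^{12}$ for large $k$.

A path or cycle of $X_k$ with $h$ edges receives a length in $[hN_j,(h+1)N_j)$, so this length determines $h$. There are $O(k\cdot8^\rho)=O(k^4)$ paths and cycles with at most $\rho$ edges. If $\mu$ is chosen uniformly at random, any two of them receive the same length with probability $O(k/N_j)=O(k^{-9})$. Hence we can fix $\mu$ so that all their lengths are distinct.

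\smallskip\noindent\emph{Computing a code.}
Suppose we are given $j$, $\mu$ and a graph $H$ isomorphic to a subgraph of $G_j$. For the analysis only, fix an embedding of $H$ in $G_j$. The branch vertices of $H$ are then vertices of $X_k$, and the full threads are subdivisions of edge-disjoint paths and cycles of $X_k$. The \emph{weight} of a full thread is the number of edges of this path or cycle, and the thread is \emph{short} if its weight is at most $\rho$. From the length of a full thread we can compute its weight and, if it is short, its path or cycle in $X_k$.

For each branch vertex $v$ that is an end of a short thread, choose such a thread of least weight. Let $x_v$ be any vertex of the corresponding path or cycle in $X_k$. A vertex of $X_k$ lies on at most eight threads, so it is chosen for at most $16$ vertices $v$. We can therefore give these vertices distinct names of the form $(x_v,\cdot)$. The remaining branch vertices receive arbitrary unused names.

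Consider a short thread of weight $h$ with ends $v$ and $v'$. In $X_k$, the vertex $x_v$ is within distance $h$ of $v$, and $x_{v'}$ is within distance $h$ of $v'$. So there is a walk of at most $3h$ steps from $x_v$ to $x_{v'}$. We find one by breadth-first search and use it in the record. For a full thread of weight $h>\rho$ we write the name of the other end in binary.

In either case the record has $O(h)$ bits. The weights add up to at most $|E(X_k)|=O(k)$, and there are $O(k)$ further threads, each needing $O(1)$ bits. We have thus computed an $(i,k)$-code for $H^*$, in time polynomial in $|H|+N_j$.

\smallskip\noindent\emph{The algorithm.}
Fix $\varphi_i$, and let $H$ be a member of the class. If $H$ has no full thread, then $\tw(H)\leq2$ and we use (F1). Otherwise the length of a full thread lies between $N_j$ and $|G_j|$, where $H$ embeds in $G_j$. This determines $j$ and shows that $N_j\leq|H|$.

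As advice for graphs of order $n$ we supply $k_j$, $N_j$, $\mu$ and $B_j$ for all $j$ with $N_j\leq n$. This has polynomial size. If $j\geq i$, we compute a code for $H^*$ and apply $B_j$. The case $j<i$ concerns only finitely many graphs.
\end{proof}

\section{Putting It All Together}\label{sec:together}

Theorem~\ref{thm:reduction} applies directly to classes closed under subgraphs. It also applies to a class $\CCC$ closed under colourings, as follows. Let $G$ be the Gaifman graph of a member of $\CCC$, and let $H\subseteq G$ have no isolated vertices. Choose a binary symbol $R\in\sigma$. Let $R$ hold in both directions on the edges of $H$, and in exactly one direction on the other edges of $G$. Leave the other relations empty and interpret any constants arbitrarily. The resulting structure has Gaifman graph $G$, so it lies in $\CCC$, and $H$ is definable in it by a fixed formula. In both cases, therefore, the oracle queries become queries about two fixed sentences in members of $\CCC$ of order at most $|G|$.

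\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Let $L\in\LinH$, and let $w$ have length $n\geq2$. Construct a member of $\CCC$ of tree-width at least $13n$. Its order is greater than $n$ and at most $2^{t(13n)}$. Run the algorithm of Theorem~\ref{thm:reduction}, answering the queries with the XP algorithm. As the two sentences are fixed, this takes time $2^{O(t(13n))}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (1), and let $L$ be the language it provides. Let $\CCC$ be closed under colourings or subgraphs and have $g$-unbounded tree-width. Suppose that every sentence has polynomial-size circuits on $\CCC$. This holds in particular if $\MC(\MSO_2,\CCC)$ is in XP.

Choose a sequence of $G\in\CCC$ along which $g(\tw(G))/\log|G|\to\infty$, and put $m:=\lfloor\tw(G)/13\rfloor$. Then $m\to\infty$ and $g(\tw(G))=O(g(m))$, so that $\log|G|=o(g(m))$. Hard-wire $G$ into the algorithm of Theorem~\ref{thm:reduction}, and answer the queries by circuits. This gives circuits for $L$ on inputs of length $m$, of size
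\[
|G|^{O(1)}=2^{o(g(m))},
\]
contradicting (1). Hence (1) implies (2) and (4).

Clearly (2) implies (3). If (1) fails, Theorem~\ref{thm:converse} with $g_j:=g$ gives classes of $g$-unbounded tree-width that violate (3) and (4).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For (i), we may decrease $c$ to a rational number greater than $1$. Now apply Theorem~\ref{thm:main} with $g(n)=\lceil n^{1/c}\rceil$ and the language \textsc{Sat}.

For (ii), suppose that the hard language is accepted in time $O(n^e)$ with boundedly many alternations. Padding inputs of length $n$ to arbitrary lengths of at least $(n+1)^e$ gives a language in $\LinH$ that requires circuits of size $2^{\Omega(n^{\delta/e})}$. Apply Theorem~\ref{thm:main} with $g(n)=\lceil n^{1/c}\rceil$ for an integer $c\geq e/\delta$.

Finally, let $\CCC$ be closed under subgraphs, and let $\CCC_3$ consist of its members of maximum degree at most $3$. This class is again closed under subgraphs. By Theorem~\ref{thm:sparsifier}, if the tree-width of $\CCC$ is not $O(\log^c|G|)$, then that of $\CCC_3$ is not $O(\log^{c'}|G|)$ for any $c'<c$. So the arguments above give an $\MSO_2$-sentence without polynomial-size circuits on $\CCC_3$. By (F3) it is equivalent on $\CCC_3$ to an $\MSO_1$-sentence.
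\end{proof}

It remains to justify the claim that the assumption in Corollary~\ref{cor:main}(ii) is necessary. If it fails, then Statement (1) fails for all the rates $g_j(n)=\lceil n^{1/j}\rceil$. Theorem~\ref{thm:converse} then gives two classes whose tree-width is not poly-logarithmically bounded. The first is closed under colourings and has fpt model-checking. The second is closed under subgraphs, and every sentence has polynomial-size circuits on it.

\section{Conclusion and Further Work}\label{sec:conclusion}

For classes closed under colourings, the growth of tree-width that forces $\MSO_2$ model-checking to be intractable is determined, up to constant factors, by the circuit complexity of the linear-time hierarchy. The same is true for the circuit version of the problem on classes closed under subgraphs.

We do not decide whether the threshold is $\log n$ itself. By Theorem~\ref{thm:main}, this is the question whether $\LinH$ requires circuits of size $2^{\Omega(n)}$. Strassle and Subercaseaux \cite{SS26} deduce from the new satisfiability algorithms that non-deterministic linear time can be simulated in deterministic time $2^{O(n/\sqrt{\log n})}$. We know of no such bound for the higher levels of $\LinH$. Extending it to all levels would give tractable classes of super-logarithmic tree-width.

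Two further questions remain. For $\MSO_1$ we obtain the optimal exponent, but Theorem~\ref{thm:sparsifier} loses a factor poly-logarithmic in the tree-width, and we do not know whether this loss can be avoided. Also, our results describe what follows from tree-width alone. They do not say that every class below the threshold is tractable, and a characterisation of the individual tractable classes, as asked for in \cite{Kre12}, would need a finer parameter.

\end{document}
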